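# Doubly Logarithmic Depth Down to the Dynamical Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regev's reduction with Belief Propagation with Quantum Messages (BPQM) prepares coherent Gibbs states of random $D$-regular max-$k$-LINSAT in polynomial time, with vanishing error, at every inverse temperature below the reconstruction threshold $\beta_{\rm dyn}$. We show that, throughout this range, error $\varepsilon$ can be achieved with $O(n\log\log(n/\varepsilon))$ gates in depth $O(\log\log(n/\varepsilon))$, for any $\varepsilon\ge e^{-n^c}$. We prove that this depth is optimal. We also prove that for every $\beta>\beta_{\rm dyn}$, even classical sampling with small constant error requires depth $\Omega(\log n)$. Both lower bounds allow arbitrary connectivity and arbitrary preprocessing of the constraint matrix. The reconstruction threshold is therefore a phase transition in circuit depth. Our main tool is a constant-depth unitary that converts the quantum decoding problem into a classical one with sparse errors. It also gives a constant-depth quantum receiver for random regular LDPC codes that reaches the BPQM threshold.

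## 1 Introduction

Regev's reduction [5] and Decoded Quantum Interferometry (DQI) [6] turn a decoder for a linear code into a quantum algorithm for a dual optimization or sampling problem. Sparse constraints lead to low-density parity-check (LDPC) codes, which can be decoded by Renes' BPQM algorithm [7]. Mandal, Piveteau, Renes, and Pfister [3] proved that this gives vanishing block error on random codes, and BPQM was applied to Gibbs state preparation in [8].

Jordan, Nguyen, and Zhou [1], and independently Augustino et al. [2], recently showed that the BPQM threshold equals the tree reconstruction threshold $\beta_{\rm dyn}$. This is the point that Mézard and Montanari [9] associated with the dynamical glass transition. The main theorem of [1] concludes that, for fixed $\beta<\beta_{\rm dyn}$, Regev+BPQM prepares the coherent Gibbs state

$$|\psi_\beta\rangle=\sum_{x\in\mathbb F_p^n}\sqrt{\pi_\tau(x)}\,|x\rangle$$

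in polynomial time with error $o(1)$. Here $\pi_\tau$ is the Gibbs distribution of a random regular max-LINSAT instance with offsets $\tau$.

That algorithm has global steps. It uses Gaussian elimination, and it begins with a superposition over a code of linear distance, which needs depth $\Omega(\log n)$ by the argument of [10]. Nor does the theorem say whether sampling becomes harder at $\beta_{\rm dyn}$.

Our main result removes the global steps and supplies a converse. Below $\beta_{\rm dyn}$, the optimal circuit depth is $\Theta(\log\log n)$ at any small constant or inverse-polynomial error, and it is attained with nearly linear size. Above $\beta_{\rm dyn}$, the depth is exponentially larger. Both statements hold for every ensemble treated in [1].

## 2 Summary of Results

**The Ensemble.** We use the instances of [1]. Fix a prime $p$, integers $3\le k<D$, a nonempty proper set $S\subset\mathbb F_p$, and an exchangeable law $\Lambda$ on $(\mathbb F_p^\times)^D$. Let $m=nD/k$.

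The support of $B\in\mathbb F_p^{m\times n}$ is a uniformly random simple bipartite *Tanner graph*, with $m$ constraints of degree $k$ and $n$ variables of degree $D$. Each column receives an independent coefficient tuple from $\Lambda$. The offsets $\tau\in\mathbb F_p^m$ are uniform.

Constraint $a$ is satisfied when its *residual* $u_a=(Bx-\tau)_a$ lies in $S$. Let $\mu=\mu_\beta$ be the law on $\mathbb F_p$ proportional to $1$ on $S$ and to $e^{-\beta}$ elsewhere. Then $\pi_\tau(x)\propto\prod_a\mu(u_a)$.

**Circuits.** A circuit consists of arbitrary gates on at most two $p$-level qudits, with any connectivity and any number of ancillas. It may depend on $B$ in any way. It receives $\tau$ on $m$ input wires and has $n$ output wires.

Its *preparation error* is the trace distance of its output from $|\psi_\beta\rangle$, averaged over $\tau$. Its *sampling error* is the total variation distance of its measured output from $\pi_\tau$, averaged over $\tau$. The second is at most the first. Classical randomized circuits of bounded fan-in and fan-out are a special case, up to a constant factor in depth.

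**Reconstruction and the Main Result.** Consider the infinite tree with these degrees and with independent tuples from $\Lambda$. Give the variables independent uniform values $x_i$. Each constraint produces an observation $y_a=u_a+(Bx)_a$, where the $u_a$ are independent with law $\mu$.

Let $i$ be a variable with parent constraint $a$. Write $q_i^{(\ell)}$ for the posterior law of $B_{ai}x_i$, given the coefficients, the variables $\ell$ generations below $i$, and the observations in between. With $\mathsf u$ the uniform law on $\mathbb F_p$, put

$$\Psi_\ell=\mathbb E\|q_i^{(\ell)}-\mathsf u\|_2^2,\qquad \beta_{\rm dyn}=\inf\{\beta>0:\ \Psi_\infty>0\},$$

where $\Psi_\infty$ is the limit of the nonincreasing sequence $\Psi_\ell$. This is the threshold of [1, §7].

**Theorem 1** (informal). *Fix $\beta>0$ and let $\varepsilon\ge e^{-n^c}$ be small. With high probability over $B$:*

- *(a) If $\beta<\beta_{\rm dyn}$, a circuit of depth $O(\log\log(n/\varepsilon))$ and size $O(n\log\log(n/\varepsilon))$ has preparation error at most $\varepsilon$.*
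- *(b) Sampling error $\varepsilon$ requires depth $\log_2\log(n/\varepsilon)-O(1)$.*
- *(c) If $\beta>\beta_{\rm dyn}$, small constant sampling error requires depth $\Omega(\log n)$.*

Theorem 11 is the formal statement. The construction also improves the decoder of [3]: up to the same threshold, a constant-depth quantum circuit followed by classical processing suffices (Corollary 12).

To prove (a), we construct a constant-depth unitary $V$ that commutes with the action of the codewords and makes the Fourier-basis error sparse. We then run DQI with a classical decoder and undo $V$ on the output register.

The difficulty is that a gate of constant radius fails with constant probability, and its failures spread through later gates. We therefore follow each gate by a correction of much larger radius. The correction is so close to the identity that it barely spreads errors, but it makes the failure probability far smaller.

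**Scope.** Part (a) improves the resources and the error, and does not extend the temperature range of [1]. Its constants are very large. We make no claim of a transition at $\beta=\beta_{\rm dyn}$ itself beyond (b). The lower bounds concern circuits that read $\tau$ as input. They do not exclude deeper polynomial-time algorithms, which pass $\beta_{\rm dyn}$ for some large $k$ [4].

**Related Work.** Augustino et al. [2] prove that decoders which read a logarithmic-radius neighborhood of a symbol fail above $\beta_{\rm dyn}$. Part (c) applies to all shallow samplers, whether or not they decode or respect the Tanner graph.

Zhou, Shutty, Sellke, and Jordan [4] rule out stable samplers for Erdős–Rényi max-XORSAT in a window of temperatures, for large $k$. Part (c) treats a narrower class of algorithms and uses total variation, but it covers every $k\ge3$ and every $\beta>\beta_{\rm dyn}$.

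Polynomial-time classical samplers up to reconstruction have recently appeared for other models [11–13]. Local preparation of Gibbs states is known under gap or strong clustering hypotheses [14–16]. We assume only non-reconstruction, which controls typical boundary conditions.

Several ingredients have precedents. Treating constraints one at a time is the strategy of Efthymiou's samplers [17]. Decoders with an erasure symbol and their doubly exponential convergence are classical themes [18, 19]. Our use of gauge symmetry in §7 is in the spirit of Chatterjee's proof of disorder chaos [20].

**Outlook.** We do not know whether size $O(n)$ is possible, or whether the lower bounds extend to circuits hard-wired for a single $\tau$.

## 3 Reconstruction on the Tanner Graph

Throughout, $C$ and $c$ denote positive constants that depend only on the ensemble and $\beta$. Distances are measured in the Tanner graph. With $\Delta=(D+1)^2$, a ball of radius $2t$ has at most $\Delta^t$ vertices. Fix $c_0>0$ so that balls of radius $c_0\log n$ have at most $n^{1/5}$ edges.

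**Lemma 2.** *There is $\delta>0$ such that, with probability $1-o(1)$:*

- *(G1) every ball of radius $c_0\log n$ contains at most one cycle;*
- *(G2) for at least half of the constraints, this ball is a tree;*
- *(G3) any $\delta m$ or fewer rows of $B$ are linearly independent.*

*Proof.* Explore a ball in the configuration model. Each of at most $n^{1/5}$ steps closes a cycle with probability $O(n^{-4/5})$. So one cycle appears with probability $O(n^{-3/5})$, and two appear with probability $O(n^{-6/5})$. A union bound gives (G1), and Markov's inequality gives (G2). Conditioning on simplicity costs a constant factor [1, §6]. Property (G3) says that $\ker B^T$ has linear minimum distance, which is proved in [1, §6]. ∎

For random variables $X,Y$, define

$$\operatorname{dep}(X;Y)=\|P_{XY}-P_X\otimes P_Y\|_1=\mathbb E\|P_{X|Y}-P_X\|_1 .$$

Processing $Y$ cannot increase this quantity. If $P_{XY}$ is within $\ell^1$ distance $d$ of some product law with first marginal $P_X$, then $\operatorname{dep}(X;Y)\le2d$.

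For fixed coefficients, let $\theta_i^{(\ell)}=\mathbb E\|q_i^{(\ell)}-\mathsf u\|_1$. Let $\bar\theta_\ell$ be its average over the coefficients. The next lemma is the classical counterpart of the decay estimate in [3].

**Lemma 3.** *If $\beta<\beta_{\rm dyn}$, then $\bar\theta_\ell\le\exp(-c2^\ell)$ for all large $\ell$.*

*Proof.* Consider one child constraint of $i$, whose child variables have posteriors $q_1,\dots,q_{k-1}$. Given the data in this branch, the posterior of $x_i$ is a relabeling of $\mu*q_1*\cdots*q_{k-1}$. Its $\ell^1$ distance from $\mathsf u$ is

$$\|\mu*(q_1-\mathsf u)*\cdots*(q_{k-1}-\mathsf u)\|_1\le\prod_h\|q_h-\mathsf u\|_1 .$$

The $D-1$ branches are independent given $x_i$. Replace them, one at a time, by copies independent of $x_i$. This gives $\bar\theta_{\ell+1}\le2(D-1)\bar\theta_\ell^{\,k-1}$. Non-reconstruction implies $\bar\theta_\ell\to0$, and $k-1\ge2$, so the claim follows. ∎

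**Orbits.** For a constraint $j$, let $J_t$ be the set of constraints within distance $2t$ of $j$, and $I_t$ the set of variables within distance $2t-1$. The *$t$-orbit* of $u\in\mathbb F_p^m$ is

$$O_t=u+B\,\mathbb F_p^{I_t}.$$

Moving within it changes only coordinates in $J_t$. When the ball of radius $2t$ about $j$ is a tree, we root it at $j$ and set

$$\Theta_j(s,t)=\sum_{i\in I_{s+1}\setminus I_s}\theta_i^{(t-s)},\qquad 0\le s<t .$$

**Lemma 4.** *Suppose this ball is a tree, and let $u$ have independent coordinates, each with law $\mu$ or $\mathsf u$. For every function $g$ of $u_{J_s}$,*

$$\mathbb E\,\big|\mathbb E[g\mid O_t]-\mathbb Eg\big|\le2\|g\|_\infty\Theta_j(s,t).$$

*Proof.* Let $y=u+Bx$, with $x$ uniform on $\mathbb F_p^{I_t}$. Then $y$ is a uniform point of $O_t$, so conditioning $u$ on $y$ is the same as conditioning on $O_t$.

For $i\in I_{s+1}\setminus I_s$, let $Y_i$ be the part of $y_{J_t}$ below $i$. Making a noise coordinate uniform amounts to discarding an observation. Hence $\operatorname{dep}(x_i;Y_i)\le\theta_i^{(t-s)}$. Replacing each $Y_i$ by an independent copy therefore changes the law of $(u_{J_s},y)$ by at most $\Theta_j(s,t)$.

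After the replacement, $y$ is independent of $u_{J_s}$. Indeed, each constraint in $J_s$ has a child variable in $I_{s+1}$, so $(Bx)_{J_s}$ is uniform. Thus $\operatorname{dep}(u_{J_s};y)\le2\Theta_j(s,t)$, which implies the lemma. ∎

## 4 Sparsifying the Error in Constant Depth

In §§4–6 we assume $\beta<\beta_{\rm dyn}$. The *residual register* has one qudit per constraint and starts in $|\sqrt\mu\rangle^{\otimes m}$, where $|\sqrt\mu\rangle=\sum_z\sqrt{\mu(z)}|z\rangle$.

The *error* $e$ is the outcome of measuring this register in the Fourier basis. A qudit in the uniform superposition $|+\rangle$ has $e_j=0$. We aim to bring most qudits close to $|+\rangle$.

Call a unitary *admissible at $j$* if it acts on $J_R$ and maps each basis state into the span of its $R$-orbit. The radius $R$ is chosen next.

**Parameters.** Fix an integer $A$ with $2^{A-1}\ge\Delta^4$. For an integer $r$, set

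$$R=Ar,\qquad \lambda=\Delta^{-4R},\qquad \sigma=\exp(-\Delta^{3r}),\qquad \nu=\sqrt\sigma .$$

We will take $r$ large but independent of $n$. Until it is fixed in §5, the constants $C,c$ do not depend on $r$.

A constraint $j$ is *good* if its ball of radius $2R$ is a tree, $\Theta_j(0,r)\le\lambda^3$, and $\Theta_j(r,R)\le\sigma^3$. Suppose the ball is a tree. Lemma 3 and Markov's inequality over the coefficients give, for large $r$,

$$\Pr[j\text{ is not good}]\le\frac{k\bar\theta_r}{\lambda^3}+\frac{\Delta^{r+1}\bar\theta_{R-r}}{\sigma^3}\le\exp(-c2^r).\tag{1}$$

**Lemma 5** (Removing one constraint). *Let $j$ be good and $r$ large. Let $\xi$ be a product state whose factors are $|\sqrt\mu\rangle$ or $|+\rangle$, with $|\sqrt\mu\rangle$ at $j$. Let $\xi'$ be the same state with $|+\rangle$ at $j$. There are unitaries $U^0,U^1$, admissible at $j$, such that $U^0$ acts only on $J_r$ and*

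$$\|U^1-1\|\le\lambda,\qquad \|U^1U^0\xi-\xi'\|\le\sigma .$$

*They depend on $\xi$ only through its factors in $J_R$.*

*Proof.* Take expectations under the law $|\xi'(u)|^2$. Put $f=p\mu(u_j)$, so that $\xi=\sqrt f\,\xi'$, $\mathbb Ef=1$, and $e^{-\beta}\le f\le e^\beta$. Let $f_t=\mathbb E[f\mid O_t]$.

A real unit vector $v$ can be rotated to another, $w$, by an orthogonal map at operator distance $\|v-w\|$ from the identity. On each $r$-orbit, $\sqrt f\,\xi'$ and $\sqrt{f_r}\,\xi'$ have equal norm. Let $U^0$ rotate the first to the second on every $r$-orbit. Since $\xi'$ is a product, $U^0$ involves only $J_r$.

On each $R$-orbit, $\sqrt{f_r}\,\xi'$ and $\sqrt{f_R}\,\xi'$ also have equal norm. After normalization, their squared distance is

$$\kappa=\frac{\mathbb E[(\sqrt{f_r}-\sqrt{f_R})^2\mid O_R]}{f_R}\le C\,\mathbb E[g\mid O_R],\qquad g=(f_r-1)^2 .$$

The inequality uses the bounds on $f$ and the identity $f_R=\mathbb E[f_r\mid O_R]$. Let $U^1$ perform the rotation on orbits with $\kappa\le\lambda^2$, and act trivially on the others. Then $\|U^1-1\|\le\lambda$.

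Lemma 4 with $(s,t)=(0,r)$, applied to $f$, gives $\mathbb Eg\le C\lambda^3$. With $(s,t)=(r,R)$, it gives

$$\mathbb E\big|\mathbb E[g\mid O_R]-\mathbb Eg\big|\le C\sigma^3,\qquad \mathbb E|f_R-1|\le C\sigma^3 .$$

Hence $\Pr[\kappa>\lambda^2]\le C\sigma^3/\lambda^2$ for large $r$. Finally,

$$\|U^1U^0\xi-\xi'\|^2\le\mathbb E(\sqrt{f_R}-1)^2+C\Pr[\kappa>\lambda^2]\le C\sigma^3/\lambda^2\le\sigma^2 .\qquad ∎$$

**The Circuit $V$.** Color all constraints greedily in two ways, using only the graph. The first coloring has at most $\Delta^{2r}$ colors, and constraints of equal color have disjoint sets $J_r$. The second has at most $\Delta^{2R}$ colors, and constraints of equal color have disjoint sets $J_R$.

Process the good constraints in lexicographic order of their color pairs. At each moment, the *reference state* is $|+\rangle$ on processed constraints and $|\sqrt\mu\rangle$ elsewhere. To process $j$, apply $U_j=U^1U^0$ from Lemma 5, with $\xi$ the current reference state.

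The resulting circuit $V$ has $L\le\Delta^{2r+2R}$ layers of gates on at most $\Delta^R$ qudits each. Let $N_a$ project qudit $a$ onto the complement of its current reference state. Fix a one-qudit unitary $G$ with $G|\sqrt\mu\rangle=|+\rangle$, and write $G_j$ for its action on qudit $j$.

**Lemma 6** (Errors do not spread). *For large $r$, every intermediate state $\phi$ of $V|\sqrt\mu\rangle^{\otimes m}$ satisfies $\|N_a\phi\|\le\nu$ for all $a$. In particular, the final state has $\Pr[e_j\ne0]\le\nu^2$ for good $j$. The state $\phi$ just before $U_j$ satisfies*

$$\|(U_j-G_j)\phi\|\le3\Delta^R\nu .\tag{2}$$

*Proof.* Write $\nu_a=\|N_a\phi\|$, and consider the gate $U_j$. Put $Y=G_j^\dagger U_j$ and $Y^0=G_j^\dagger U^0$. The value of $\nu_a$ after the gate is $\nu_a'=\|N_aY\phi\|$, with $N_a$ the projector before the gate. It is unchanged for $a\notin J_R$.

Let $\Pi_t$ project $J_t$ onto its reference state, so that $\|\Pi_t^\perp\phi\|\le\sum_{b\in J_t}\nu_b$. Lemma 5 gives $\|(Y-1)\Pi_R\|\le\sigma$ and $\|Y-Y^0\|\le\lambda$. For $a\in J_R$, splitting $\phi=\Pi_R\phi+\Pi_R^\perp\phi$ yields

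$$\nu_a'\le\sigma+\lambda\|\Pi_R^\perp\phi\|+\|N_aY^0\Pi_R^\perp\phi\| .$$

If $a\notin J_r$, then $N_a$ commutes with $Y^0$, and the last term equals $\nu_a$.

If $a\in J_r$, then $\|N_aY^0\Pi_r\|=\|N_aY^0\Pi_R\|\le\sigma+\lambda\le2\lambda$. Since $\Pi_R^\perp=\Pi_r^\perp+\Pi_r\Pi_R^\perp$, the last term is at most $\|\Pi_r^\perp\phi\|+2\lambda\|\Pi_R^\perp\phi\|$.

Now consider one class of the first coloring. Let $\nu^0$ be the largest $\nu_a$ when we start processing it, and $\nu^*$ the largest value while we process it. With $\iota=\sigma+3\lambda\Delta^R\nu^*$, we have shown

$$\nu_a'\le\nu_a+\iota\quad(a\in J_R\setminus J_r),\qquad \nu_a'\le\sum_{b\in J_r}\nu_b+\iota\quad(a\in J_r).$$

Within the class, each qudit lies in at most $\Delta^R$ of the sets $J_R$ and in at most one of the sets $J_r$. Therefore

$$\nu^*\le\Delta^r(\nu^0+\Delta^R\iota)+\Delta^R\iota\le\Delta^r\nu^0+2\Delta^{2R}\sigma+6\lambda\Delta^{3R}\nu^* .$$

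Since $6\lambda\Delta^{3R}\le1/2$, this gives $\nu^*\le2\Delta^r\nu^0+4\Delta^{2R}\sigma$. Starting from zero and iterating over at most $\Delta^{2r}$ classes, every $\nu_a$ is bounded by

$$4\Delta^{2R}(2\Delta^r)^{\Delta^{2r}}\sigma=\exp\!\big(-\Delta^{3r}+O(r\Delta^{2r})\big)\le\nu .$$

Finally, $\|(Y-1)\phi\|\le\sigma+2\|\Pi_R^\perp\phi\|$, which gives (2). ∎

## 5 Decoding the Sparse Error

We now recover $e$ from its syndrome $s=B^Te$. Lemma 6 makes $e$ sparse, but its coordinates are correlated over a very long range. Estimate (2) will control these correlations.

**The Decoder.** A message is attached to each pair $(j,i)$ in which constraint $j$ contains variable $i$. It takes values in $\mathbb F_p\cup\{\bot\}$, starts at $0$, and is *correct* if it equals $e_j$.

The *children* of $(j,i)$ are the pairs $(h,i')$ such that $j,i',h$ is a non-backtracking walk with $i'\ne i$. In one round, each of these $k-1$ variables $i'$ proposes the value

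$$B_{ji'}^{-1}\Big(s_{i'}-\sum_{h\ne j}B_{hi'}\,\mathrm{msg}(h,i')\Big).$$

The proposal is void if one of its inputs is $\bot$. The new message is the common value of the non-void proposals, provided there is at least one and they agree. Otherwise it is $\bot$. After $2T$ rounds, $\mathrm{Dec}(s)_j$ is the message on a fixed pair $(j,i)$, with $\bot$ read as $0$.

A pair has $M=((k-1)(D-1))^2$ grandchildren, counted as walks. If at most one of their messages is incorrect, the pair's message is correct two rounds later. Indeed, one child is then correct or $\bot$, and all other children are correct. So at most one proposal is void, and the remaining ones, at least $k-2\ge1$, are correct.

Call $(j,i)$ *$0$-faulty* if $e_j\ne0$. Call it *$(t+1)$-faulty* if at least two of its grandchildren are $t$-faulty. By induction, a message is correct after $2t$ rounds unless its pair is $t$-faulty.

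The gate $U_a$, taken to be the identity if $a$ is not good, depends only on the graph and on the coefficient tuples within distance $4R$ of $a$. Put $\rho=4R(L+1)$. The backward light cone of a set of qudits then involves only qudits and tuples within distance $\rho$ of that set.

**Lemma 7.** *For a sufficiently large constant $r$, the following holds. Fix a graph satisfying (G1), and suppose $T\ge2\rho+4$ and $4T+\rho\le c_0\log n$. Then, over the coefficients and the measurement,*

$$\Pr[\mathrm{Dec}(B^Te)\ne e]\le m\,M^{\rho+4}\,8^{-2^{T-2\rho-4}} .$$

*Proof.* Consider the non-backtracking walks of length at most $4t$ that start at $j$ and do not begin with $i$. Call $(j,i)$ *$t$-free* if the vertices within distance $\rho$ of these walks induce a tree. Grandchildren of a $(t+1)$-free pair are $t$-free.

Let $P_t$ be the largest probability that a $t$-free pair is $t$-faulty, and put $\alpha=1/(8M^2)$.

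*The first $R$ steps.* By (1) and Lemma 6, $P_0\le\exp(-c2^r)+\nu^2$. Also $P_{t+1}\le MP_t$. Since $R=Ar$, we have $P_R\le\alpha$ for large $r$.

*Approximate independence.* Let $t\ge R$, and take two grandchildren of a $(t+1)$-free pair, located at constraints $h$ and $h'$. The events that they are $t$-faulty depend on $e_X$ and $e_{X'}$, where $X$ and $X'$ lie $4t$ steps below $h$ and $h'$. In the surrounding tree, $h$ separates $X$ from $X'$, and both sets are at distance at least $4t$ from $h$.

Replace $U_a$ by $G_a$ for every good $a$ within distance $4R$ of $h$. Telescoping with (2) shows that the final state moves by at most $\zeta=3\Delta^{3R}\nu$. Every probability therefore changes by at most $\zeta$.

Each remaining gate $U_a$ is determined by a ball that avoids $h$, and it acts on qudits more than $2R$ from $h$. Whether such a qudit, or one in $X\cup X'$, is good is also determined by a ball that avoids $h$. So in the modified circuit, the light cones of $X$ and $X'$ use qudits and coefficient tuples on different sides of $h$. The two events are then independent, even after averaging over the coefficients.

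A union bound over pairs of grandchildren gives

$$P_{t+1}\le M^2\big[(P_t+\zeta)^2+\zeta\big].$$

Now fix $r$ so large that also $\zeta\le\alpha/(2M^2)$. Induction gives $P_t\le\alpha$ for all $t\ge R$.

*Exact independence.* For $t\ge\rho$, the original light cones do not reach $h$, so $P_{t+1}\le M^2P_t^2$. Hence $P_t\le8^{-2^{t-\rho}}$.

*Cycles.* Take any pair $(j,i)$, and let $H$ be the ball of radius $4T+\rho$ about $j$. If $H$ is a tree, the pair is $T$-free. Otherwise, let $Z$ consist of the unique cycle of $H$ and the path joining it to $j$.

At most ten non-backtracking walks of length $16$ from $j$ stay in $Z$. There are two directions around the cycle, and a walk either remains on the cycle or heads back toward $j$ after at most four laps. A walk that leaves $Z$ moves away from it at every later step in $H$.

A $T$-faulty pair has at least $16$ descendants that are $(T-4)$-faulty and are reached by distinct walks of length $16$. One of these walks has left $Z$. Following faulty grandchildren $\rho$ more times, we reach a pair that is both $(T-4-\rho)$-faulty and $(T-4-\rho)$-free. There are at most $M^{\rho+4}$ candidates for this pair. A union bound over them and over $j$ completes the proof. ∎

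## 6 From Decoding to Coherent Gibbs Sampling

**Moving $V$ to the Variables.** Define a linear map from the residual register to $n$ variable qudits by

$$(\Gamma_\tau\phi)(x)=p^{(m-n)/2}\,\phi(Bx-\tau).$$

Then $\Gamma_\tau|\sqrt\mu\rangle^{\otimes m}$ is a positive multiple of $|\psi_\beta\rangle$.

Let $U$ be admissible at a good constraint. Writing $u=(Bx-\tau)_{J_R}$, define

$$(U^\tau g)(x)=\sum_{z\in\mathbb F_p^{I_R}}\langle u|U|u+Bz\rangle\,g(x+z).$$

The map $z\mapsto Bz$ is injective, because a deepest variable in the support of $z$ has a child constraint that contains no other variable of the support. So on each set $x+\mathbb F_p^{I_R}$, the operator $U^\tau$ is a copy of one orbit block of $U$. It is therefore unitary, and by construction $\Gamma_\tau U=U^\tau\Gamma_\tau$.

The gate $U^\tau$ involves only the variables in $I_{R+1}$ and the offsets in $J_R$. Replacing each $U_j$ by $U_j^\tau$ thus gives a circuit $V^\tau$ of constant depth and size $O(n)$, with

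$$\Gamma_\tau V=V^\tau\Gamma_\tau .\tag{3}$$

**The Algorithm.** Let $\omega=e^{2\pi i/p}$ and $|\hat e\rangle=p^{-m/2}\sum_u\omega^{\langle e,u\rangle}|u\rangle$. Write

$$\phi=V|\sqrt\mu\rangle^{\otimes m}=\sum_e\phi_e|\hat e\rangle .$$

1. Prepare $\phi$ and apply inverse Fourier transforms, obtaining $\sum_e\phi_e|e\rangle$.
2. Apply the phase $\omega^{-\langle e,\tau\rangle}$ and compute $s=B^Te$ in a second register.
3. Subtract $\mathrm{Dec}(s)$ from the first register, and uncompute the decoder's workspace.
4. Fourier transform the second register, apply $(V^\tau)^\dagger$, and output that register.

Steps 2 and 3 and the Fourier transform are those of DQI [6]. No postselection is used. Split $\phi=\phi_{\rm ok}+\phi_{\rm bad}$ according to whether $\mathrm{Dec}(B^Te)=e$.

**Proposition 8.** *This circuit has depth $O(T)$, size $O(nT)$, and preparation error at most $2\|\phi_{\rm bad}\|$.*

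*Proof.* Each decoding round has constant depth and linear size, as does each of the other steps.

Direct substitution gives $\Gamma_\tau|\hat e\rangle=\omega^{-\langle e,\tau\rangle}|\widehat{B^Te}\rangle$. Orthogonality of characters then gives $\mathbb E_\tau\|\Gamma_\tau\chi\|^2=\|\chi\|^2$ for every vector $\chi$.

Just before $(V^\tau)^\dagger$ is applied, the state is $|0\rangle\otimes\Gamma_\tau\phi_{\rm ok}$ plus a vector of norm $\|\phi_{\rm bad}\|$. Its distance from $|0\rangle\otimes\Gamma_\tau\phi$ is at most $\|\phi_{\rm bad}\|+\|\Gamma_\tau\phi_{\rm bad}\|$. The mean of this bound over $\tau$ is at most $2\|\phi_{\rm bad}\|$.

By (3), $(V^\tau)^\dagger\Gamma_\tau\phi$ is a multiple of $|\psi_\beta\rangle$. The trace distance between two pure states equals the distance from one to the line spanned by the other, so the claim follows. ∎

## 7 Constraints on Shallow Samplers

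Now let $\beta>0$ be arbitrary, and fix $B$ satisfying (G3). Consider a circuit with sampling error at most $\varepsilon$, and put $K=2^{\rm depth}$. Each output depends on at most $K$ input wires, ancillas included. Each input wire reaches at most $K$ outputs.

Let $Q$ be the joint law of a uniform $\tau$ and the measured output $x$, and let $u=Bx-\tau$. We first show that $u$ is locally close to a product. This needs no assumption on the phase of the model.

**Lemma 9.** *If $J$ is a set of constraints with $|J|(kK+1)\le\delta m$, then the law $Q^J$ of $u_J$ satisfies $\|Q^J-\mu^{\otimes J}\|_1\le4p\varepsilon$.*

*Proof.* For given $\tau$, let $Q^J_\tau$ and $\pi^J_\tau$ be the laws of $u_J$ under the circuit and under $\pi_\tau$.

The first depends on at most $|J|(kK+1)$ coordinates of $\tau$. By (G3), these coordinates of $\tau+Bz$ are uniform when $z\in\mathbb F_p^n$ is uniform. Hence $\mathbb E_zQ^J_{\tau+Bz}=Q^J$. Translating $x$ by $z$ shows that $\pi^J_{\tau+Bz}=\pi^J_\tau$. By convexity,

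$$\mathbb E_\tau\|\pi^J_\tau-Q^J\|_1\le2\varepsilon .\tag{4}$$

Let $g$ and $g_\tau$ be the densities of $Q^J$ and $\pi^J_\tau$ with respect to $\mu^{\otimes J}$. The form of the Gibbs weights gives $g_\tau(v)=w(v+\tau_J)/Z(\tau)$, where the function $w$ depends on $\tau$ only through the coordinates outside $J$.

Fix $v,v'$. Adding $v'-v$ to $\tau_J$ a total of $p$ times returns it to its starting value, and $w$ cannot strictly decrease at every step. So $g_\tau(v)\le g_\tau(v')$ with probability at least $1/p$. Choosing the order so that $g(v)\ge g(v')$, we obtain

$$|g(v)-g(v')|\le p\,\mathbb E_\tau\big[\,|g(v)-g_\tau(v)|+|g(v')-g_\tau(v')|\,\big].$$

Average over independent $v,v'\sim\mu^{\otimes J}$. Jensen's inequality and (4) give $\mathbb E|g(v)-1|\le4p\varepsilon$. ∎

Let $W_j$ be the set of outputs reached by the input $\tau_j$, so that $|W_j|\le K$.

**Lemma 10.** *Under $Q$, the law of the coset $u+B\,\mathbb F_p^{W_j}$ is invariant under adding a constant to $u_j$.*

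*Proof.* The coset contains $Bx'-\tau$, where $x'$ is $x$ with its coordinates in $W_j$ set to zero. The offset $\tau_j$ is uniform, and it is jointly independent of $x'$ and the other offsets. ∎

We will contradict these two lemmas by showing that the product law $\mu^{\otimes J}$ lacks this invariance. Write $\hat\mu(b)=\sum_z\mu(z)\omega^{bz}$ and

$$\eta=\min_{b\ne0}|\hat\mu(b)|.$$

Then $0<\eta<1$. Positivity holds because $\hat\mu(b)$ is a positive multiple of $\sum_{z\in S}\omega^{bz}$, and a nonempty proper subset of the $p$-th roots of unity has nonzero sum when $p$ is prime.

## 8 Proof of the Main Theorem

**Theorem 11.** *Fix $(k,D,p,S,\Lambda)$ and $0<\beta<\infty$. There are constants $c_*,\varepsilon_0>0$ such that, for any $\varepsilon=\varepsilon(n)\in[\exp(-n^{c_*}),\varepsilon_0]$, the following hold with probability $1-o(1)$ over $B$.*

- *(a) If $\beta<\beta_{\rm dyn}$, there is a circuit with preparation error at most $\varepsilon$, depth $O(\log\log(n/\varepsilon))$, and size $O(n\log\log(n/\varepsilon))$. Its gates come from a finite set independent of $n$. Its description can be computed from $B$ with $O(n\log\log(n/\varepsilon))$ word operations.*
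- *(b) Every circuit with sampling error at most $\varepsilon$ has depth at least $\log_2\log(n/\varepsilon)-O(1)$.*
- *(c) If $\beta>\beta_{\rm dyn}$, every circuit with sampling error at most $\varepsilon_0$ has depth $\Omega(\log n)$.*

We assume (G1)–(G3) throughout the proof.

*Proof of (a).* Take $T=\lceil\log_2\log(n/\varepsilon)\rceil+C$, with $C$ large enough that the bound in Lemma 7 is at most $\varepsilon^2/(4n)$. For small $c_*$, the condition $4T+\rho\le c_0\log n$ holds.

By Markov's inequality, $\|\phi_{\rm bad}\|^2\le\varepsilon^2/4$ with probability at least $1-1/n$ over the coefficients. Proposition 8 now gives the error, depth, and size.

There are finitely many gate types $U_j$ and $U_j^\tau$, and each decomposes exactly into two-qudit gates. Building the circuit requires only greedy colorings, searches of constant radius, and table lookups. ∎

*Proof of (b).* Take $\varepsilon_0\le1/(4p)$. Choose $c_1<1/3$ small enough that $K\le n^{c_1}$ implies $2\log_2K+4\le c_0\log n$ for large $n$. Take $c_*<c_1$. If $K>n^{c_1}$ we are done, so assume otherwise.

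*A local test.* Let $j$ be a constraint whose ball is a tree, as in (G2). We build a vector $e^{(j)}\in\mathbb F_p^m$, starting by choosing $j$ and giving it the value $1$.

Whenever a chosen constraint has a child variable $i\in W_j$, choose the child constraint of $i$ whose subtree contains the fewest elements of $W_j$. Give it the value that makes $(B^Te^{(j)})_i=0$.

The number of elements of $W_j$ below a chosen constraint at least halves in each generation. The process therefore stops within $\log_2K+1$ generations. The support of $e^{(j)}$ has size at most $K+1$, and $B^Te^{(j)}$ vanishes on $W_j$.

The function $\chi_j=\omega^{\langle e^{(j)},u\rangle}$ is thus constant on the cosets in Lemma 10. Adding $1$ to $u_j$ multiplies it by $\omega$, so $\mathbb E_Q\chi_j=0$. Under the product law, its mean has modulus at least $\eta^{K+1}$. Lemma 9 gives

$$\eta^{K+1}\le4p\varepsilon .\tag{5}$$

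*Many tests.* Suppose that $\eta^{K+1}\ge n^{-1/10}$, so that $K=O(\log n)$. Each $\chi_j$ reads outputs and offsets within distance $2\log_2K+3$ of $j$. Hence each test depends on $K^{O(1)}$ input wires, and each input wire affects $K^{O(1)}$ tests.

By (G2), we can greedily select $N=\lceil\sqrt n\,\rceil$ tests that depend on disjoint sets of input wires. We count the offsets in a test's support among its wires, so the supports are disjoint too. The tests are independent both under $Q$ and under the product law.

Multiply each test by a phase that makes its product-law mean positive, and add the real parts. The sum has variance at most $N$ under both laws. Its mean is $0$ under $Q$ and at least $Nn^{-1/10}$ under the product law.

By Chebyshev's inequality, the two laws are at $\ell^1$ distance $2-o(1)$ on the union of the supports. This contradicts Lemma 9.

Therefore $\eta^{K+1}<n^{-1/10}$. Together with (5), this gives $K=\Omega(\log(n/\varepsilon))$. ∎

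*Proof of (c).* Choose $0<\beta_1<\beta$ with $\Psi_\infty(\beta_1)>0$. The law $\mu_\beta$ is a mixture of $\mathsf u$ and the uniform law on $S$, and the weight of the latter increases strictly with $\beta$. So, as in [1, §8],

$$\mu_{\beta_1}=(1-\gamma)\mu_\beta+\gamma\,\mathsf u\qquad\text{for some }\gamma\in(0,1).\tag{6}$$

Put $\ell=\lfloor(c_0\log n-1)/2\rfloor$.

*Choosing a constraint.* For $j$ whose ball is a tree, let $q_1,\dots,q_k$ be the depth-$\ell$ posteriors of its variables at inverse temperature $\beta_1$. With the coefficients fixed, define

$$\vartheta_j=\mathbb E\|\mu_\beta*q_1*\cdots*q_k-\mathsf u\|_1 .$$

Let $m_\ell(b)$ be the mean of $|\hat q_1(b)|^2$, now also averaged over the coefficients. Parseval's identity gives $p^{-1}\sum_{b\ne0}m_\ell(b)=\Psi_\ell(\beta_1)$. So some $b\ne0$ has $m_\ell(b)\ge\Psi_\infty(\beta_1)$.

The $\ell^1$ distance above dominates the squared $\ell^2$ distance. Applying Parseval again,

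$$\mathbb E\vartheta_j\ge\frac1p\sum_{b\ne0}|\hat\mu_\beta(b)|^2\,m_\ell(b)^k\ge\frac{\eta^2\,\Psi_\infty(\beta_1)^k}{p}=:2\vartheta .$$

Since $\vartheta_j\le2$, we have $\vartheta_j\ge\vartheta$ with probability at least $\vartheta/2$. By (G2), there are $\Omega(n^{3/5})$ disjoint tree balls, and their coefficients are independent. So with high probability some $j$ has $\vartheta_j\ge\vartheta$. Fix this $j$.

Now take a circuit with sampling error at most $\varepsilon_0$. We may assume $K\le n^{1/3}$. Let $W=W_j$. Draw $x$ uniformly from $\mathbb F_p^n$ and $u$ from $\mu^{\otimes m}$, and put $y=u+Bx$. We bound

$$\vartheta_W=\operatorname{dep}\big(y_j;\ x_{W^c},\,y_{-j}\big)$$

from both sides, where $y_{-j}$ denotes the observations other than $y_j$.

*Upper bound.* Let $J$ consist of $j$ and all constraints adjacent to $W$, so $|J|\le DK+1$. Subtract the known contribution of $x_{W^c}$ from $y$, and drop the independent coordinates outside $J$. This shows that $\vartheta_W$ is the $\ell^1$ distance between the law of $y'=(u+B_Wx_W)_J$ and the average of that law over shifts of coordinate $j$.

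Draw $u_J$ from $Q^J$ instead, keeping $x_W$ independent and uniform. By Lemma 9, the law of $y'$ moves by at most $4p\varepsilon_0$. By Lemma 10, it becomes shift invariant. Hence

$$\vartheta_W\le8p\varepsilon_0 .$$

*Lower bound.* Delete each constraint other than $j$ independently with probability $\gamma$. Consider two observers who see the deletion pattern and the surviving observations in $y_{-j}$, and who try to predict $y_j$.

The first also sees $x_{W^c}$, so the dependence between $y_j$ and this observer's data is at most $\vartheta_W$.

The second instead sees all variables outside $I_\ell$. By (6), filling in the deleted observations uniformly simulates inverse temperature $\beta_1$. So the dependence for this observer is at least $\vartheta_j\ge\vartheta$.

The second observer's posterior uses only the surviving observations and those variables at distance $2\ell+1$ that are joined to $j$ by surviving constraints in the ball. If none of these variables lies in $W$, the first observer can compute the same posterior.

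Each variable at that distance is joined to $j$ with probability $(1-\gamma)^\ell$. So the exceptional event has probability at most $K(1-\gamma)^\ell$, wherever $W$ lies in the graph. Therefore

$$\vartheta_W\ge\vartheta-2K(1-\gamma)^\ell .$$

Taking $\varepsilon_0\le\vartheta/(16p)$, the two bounds give $K\ge\frac{\vartheta}{4}(1-\gamma)^{-\ell}=n^{\Omega(1)}$. ∎

Finally, consider the pure-state channel $d\mapsto\sum_z\sqrt{\mu(z)}\,\omega^{-zd}|z\rangle$. Its BPQM threshold for the code $\ker B^T$ is $\beta_{\rm dyn}$ [1, Theorem 4].

**Corollary 12** (A constant-depth receiver). *Let $\beta<\beta_{\rm dyn}$, and let $\varepsilon$ be as in Theorem 11. With probability $1-o(1)$ over $B$, every codeword of $\ker B^T$ sent through this channel can be decoded with block error at most $\varepsilon$. The receiver uses a quantum circuit of depth $O(1)$ and size $O(n)$, single-qudit measurements, and $O(n\log\log(n/\varepsilon))$ classical operations.*

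*Proof.* The received state for a codeword $d$ is $|\sqrt\mu\rangle^{\otimes m}$ multiplied by the phase $\omega^{-\langle d,u\rangle}$. Since $B^Td=0$, this phase is constant on orbits, so it commutes with $V$.

Apply $V$ and measure in the Fourier basis. The outcome is $e-d$, where $e$ has probability $|\phi_e|^2$. Its syndrome is $B^Te$. The decoder of §5 therefore recovers $e$, and hence $d$, except with probability $\|\phi_{\rm bad}\|^2\le\varepsilon$. ∎

## References

[1] S. P. Jordan, Q. T. Nguyen, and L. Zhou. Regev's reduction reaches reconstruction. arXiv:2611.10283.

[2] B. Augustino, S. Chakrabarti, E. Fontana, D. Herman, G. Ozgul, R. Shaydulin, S. Sureshbabu, and J. Watkins. No exponential quantum advantage for decoded quantum interferometry with local quantum decoders. arXiv:2611.12718.

[3] A. Mandal, C. Piveteau, J. M. Renes, and H. D. Pfister. Quantum message passing convergence and vanishing block-error probability for random LDPC codes. arXiv:2609.05857.

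[4] L. Zhou, N. Shutty, M. Sellke, and S. P. Jordan. Gibbs sampling in the shattered phase by decoded quantum interferometry. arXiv:2609.40345.

[5] O. Regev. On lattices, learning with errors, random linear codes, and cryptography. *J. ACM* 56 (2009).

[6] S. P. Jordan et al. Optimization by decoded quantum interferometry. *Nature* (2025).

[7] J. M. Renes. Belief propagation decoding of quantum channels by passing quantum messages. *New J. Phys.* 19 (2017).

[8] C. Piveteau, Y. Quek, and M. I. Franco Garrido. Gibbs state preparation through quantum decoding. arXiv:2610.03566.

[9] M. Mézard and A. Montanari. Reconstruction on trees and spin glass transition. *J. Stat. Phys.* 124 (2006).

[10] L. Eldar and A. W. Harrow. Local Hamiltonians whose ground states are hard to approximate. FOCS 2017.

[11] A. Galanis and X. Zhang. Sampling colourings of $G(n,d/n)$ down to non-reconstruction. arXiv:2611.40185.

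[12] Sampling solutions of random $k$-SAT up to the reconstruction threshold. arXiv:2612.35227. See also arXiv:2612.37672.

[13] Simulated annealing and non-reconstruction for general spin systems on random regular graphs. arXiv:2612.35408.

[14] Y. Ge, A. Molnár, and J. I. Cirac. Rapid adiabatic preparation of injective projected entangled pair states and Gibbs states. *Phys. Rev. Lett.* 116 (2016).

[15] F. G. S. L. Brandão and M. J. Kastoryano. Finite correlation length implies efficient preparation of quantum thermal states. arXiv:1609.07877.

[16] C. Yin and V. Khemani. Fast mixing and thermal phases from strong decay of correlations. arXiv:2611.17433.

[17] C. Efthymiou. A simple algorithm for sampling colorings of $G(n,d/n)$ up to the Gibbs uniqueness threshold. *SIAM J. Comput.* 45 (2016).

[18] T. Richardson and R. Urbanke. The capacity of low-density parity-check codes under message-passing decoding. *IEEE Trans. Inf. Theory* 47 (2001).

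[19] M. Lentmaier, D. Truhachev, K. Zigangirov, and D. Costello. An analysis of the block error probability performance of iterative decoding. *IEEE Trans. Inf. Theory* 51 (2005).

[20] S. Chatterjee. Spin glass phase at zero temperature in the Edwards–Anderson model. arXiv:2301.04112.
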